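\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ti}{\tilde}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Log Canonical Thresholds of Brill--Noether Loci}
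\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Hankel matrices have the smallest log canonical thresholds among all $1$-generic matrices, as asked by Budur and Doan, and we find the optimal bound for every degree of genericity. The same method shows that hyperelliptic curves have the most singular Brill--Noether loci and are characterized by this property. For a general curve of any fixed gonality we compute all local log canonical thresholds and all multiplier ideals of the Brill--Noether loci. The two extreme gonalities were treated earlier by Zhu, Budur, and Budur--Doan.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and overview.}
Consider a smooth complex projective curve $C$ of genus $g$ and its Brill--Noether loci
$$
W^r_d=\{L\in\Pic^d(C)\mid h^0(L)\ge r+1\},
$$
with their determinantal scheme structure. How singular can these loci be, and how does the answer depend on $C$? We measure the singularities by the log canonical thresholds $\lct_L(\Pic^d(C),W^r_d)$, which decrease as the singularities get worse, and more finely by the multiplier ideals. By Serre duality we may and do assume $0\le d\le g-1$. We write $\ell=h^0(L)$ and $\ell'=h^1(L)$.

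The answer is known at the two ends of the gonality stratification. For a general curve, the $W^r_d$ are locally generic determinantal varieties \cite{Bu}. Their thresholds were computed by Zhu \cite{Zhu}, and their multiplier ideals are given in \cite[Theorem 4.4]{BD}. For a hyperelliptic curve, Budur and Doan \cite{BD2} recently proved that the $W^r_d$ are locally Hankel determinantal varieties. In particular, in that case
\begin{equation}\label{eqHyp}
\lct_L(\Pic^d(C),W^r_d)=\frac{\ell+\ell'-1}{\ell-r}\qquad\text{if }(d,r)\ne(g-1,0).
\end{equation}
At both ends the local model is an irreducible variety whose invariants were already understood \cite{Joh,Doc,CMSV}.

This leaves two problems. For an arbitrary curve one knows that the Petri maps are $1$-generic, and Budur and Doan \cite[Question 4.7]{BD} asked if $1$-genericity alone forces the thresholds to be at least those of Hankel matrices. For a general curve of intermediate gonality one can hope for exact values. Here, however, $W^r_d$ typically has several components of different dimensions which meet each other \cite{Lar,CPJ}, and neither of the two local models applies.

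We solve both problems. Along a divisorial valuation, a matrix has a Smith normal form, and hence a partition $h_1\ge\dots\ge h_n$. We bound the log discrepancy of the valuation from below by a sum with one term for each $h_s$. For an arbitrary matrix, the term is the rank of a restricted Petri map. For a general curve of fixed gonality, it is the codimension of a component of $W^{h_s-1}_d$.

\subsection{Matrices of linear forms.}
Let $1\le m\le a\le b$. Let $N\subset\Hom(\bC^a,\bC^b)$ be a linear subspace, and let $N_m\subset N$ be the subscheme defined by the minors of size $a-m+1$. Following Eisenbud \cite{Eis}, $N$ is called {\it $\kappa$-generic} if the kernel of the dual map $\bC^a\otimes(\bC^b)^*\to N^*$ contains no non-zero tensor of rank $\le\kappa$. When $N$ is the space of all matrices, $\lct(N,N_m)$ equals
$$
c_{\rm gen}(a,b,m)=\min_{m\le h\le a}\frac{h(h+b-a)}{h-m+1}
$$
by \cite{Joh,Doc}. In Section \ref{secLin} we prove:

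\begin{theorem}\label{thmA}
Let $N$ be $\kappa$-generic, with $1\le\kappa\le a$. Then
$$
c_{\rm gen}(a,b,m)\ \ge\ \lct(N,N_m)\ \ge\ \min\left\{c_{\rm gen}(a,b,m),\ \frac{\kappa(a+b-\kappa)}{a-m+1}\right\}.
$$
The second inequality is an equality whenever $N$ has the smallest possible dimension, which is $\kappa(a+b-\kappa)$. For $\kappa=1$, the right-hand side is $1$ if $a=b$ and $m=1$, and it is $(a+b-1)/(a-m+1)$ otherwise.
\end{theorem}

Hankel matrices form a $1$-generic space of dimension $a+b-1$. So the case $\kappa=1$ gives a positive answer to the first part of \cite[Question 4.7]{BD}. The second part of that question asks if the thresholds increase with $\kappa$. The smallest possible threshold does, but the thresholds of individual spaces need not, see Remark \ref{rmkMon}.

\subsection{Arbitrary curves.}
In Section \ref{secCurves} we show that (\ref{eqHyp}) is the worst possible value.

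\begin{theorem}\label{thmB}
Let $C$ be any smooth projective curve, let $(d,r)\ne(g-1,0)$, and let $L\in W^r_d$. Then
$$
\lct_L(\Pic^d(C),W^r_d)\ge\frac{\ell+\ell'-1}{\ell-r}.
$$
If moreover $\ell\ge2$ and $(d,r)\ne(g-2,0)$, then equality holds if and only if $C$ is hyperelliptic.
\end{theorem}

A threshold is at most the codimension. Thus for $r=\ell-1$ the theorem refines the theorem of Martens on $\dim W^r_d$, which we use in the equality case.

\subsection{Curves of fixed gonality.}
Let now $C\to\bP^1$ be a general cover of degree $k\ge2$. By Pflueger \cite{Pfl} and Jensen--Ranganathan \cite{JR}, $W^r_d$ has dimension
$$
\rho_k(g,r,d)=g-\min_{1\le p\le r+1}\bigl\{p(p+g-d-1)+k(r+1-p)\bigr\},
$$
and it is empty if this number is negative. Its components were described by H.~Larson \cite{Lar} and Cook-Powell--Jensen \cite{CPJ}, and Lin \cite{Lin} proved that each of them has rational singularities. The next theorem concerns the whole scheme $W^r_d$, including the points where components meet. It is proved in Sections \ref{secP1}--\ref{secGon}.

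\begin{theorem}\label{thmC}
Let $C\to\bP^1$ be a general cover of genus $g$ and degree $k\ge2$.

(a) For every $L\in W^r_d$,
$$
\lct_L(\Pic^d(C),W^r_d)=\min_{r\le j<\ell}\frac{\codim_L W^j_d}{j-r+1}.
$$

(b) For every real $c>0$, the multiplier ideal of $W^r_d$ is
$$
\cJ(\Pic^d(C),c\cdot W^r_d)=\bigcap_{j\ge r}\ \bigcap_{Z}\ \cI_Z^{(\lfloor c(j-r+1)\rfloor+1-\codim Z)},
$$
where $Z$ runs over the irreducible components of $W^j_d$.

(c) For every integer $q\ge1$, the integral closure of the $q$-th power of the ideal of $W^r_d$ is $\bigcap_{j\ge r}\bigcap_Z\cI_Z^{(q(j-r+1))}$, with $Z$ as in (b).
\end{theorem}

For $k=2$ this recovers (\ref{eqHyp}), and for $k\ge (g+2)/2$ it recovers the formulas of \cite{Zhu,BD} for general curves. The global thresholds are explicit:

\begin{cor}\label{corD}
In the setting of Theorem \ref{thmC}, if $W^r_d\neq\emptyset$ then
$$
\lct(\Pic^d(C),W^r_d)=\min\left\{\frac{g-\rho_k(g,j,d)}{j-r+1}\ \Big|\ j\ge r,\ \rho_k(g,j,d)\ge0\right\}.
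$$
In particular,
$$
\lct(\Pic^d(C),W^0_d)=\min\left\{g-d,\ k+\frac{g-d-k}{\lfloor d/k\rfloor+1}\right\}.
$$
\end{cor}

To prove Theorem \ref{thmC} we push line bundles forward to $\bP^1$. A vector bundle on $\bP^1$ can be replaced by a solution of a quadratic matrix equation, in such a way that one of the matrices computes its cohomology. In this model one can write down deformations with prescribed jumps of cohomology. We use them to deform an arc with partition $h_1\ge\dots\ge h_n$ into a disc which meets the loci $W^{h_s-1}_d$ at $n$ distinct points.

\subsection{Notation.}
We work over $\bC$, and varieties are irreducible. We set $x_+=\max\{x,0\}$. For a subvariety $Z$ of a smooth variety, $\ord_Z$ is the order of vanishing at the generic point of $Z$. The symbolic power $\cI_Z^{(q)}$ is the ideal sheaf defined by $\ord_Z\ge q$, so it is the unit ideal if $q\le0$. By $\codim_xV$ we mean the smallest codimension of a component of $V$ through $x$.

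\section{Cohomology jump ideals and valuations}\label{secSetup}

In this section we fix the setup used throughout. Let $X$ be a smooth variety. We are given a complex on $X$ which is locally quasi-isomorphic to a generically injective map
$$
\varphi:\cO_X^a\longrightarrow\cO_X^b
$$
placed in degrees $0$ and $1$. We set $e=b-a\ge0$. For $m\ge1$, the {\bf cohomology jump ideal} $\fa_m$ is generated by the minors of size $a-m+1$ of $\varphi$, and it is the unit ideal if $m>a$. It depends only on the quasi-isomorphism class of the complex and it commutes with base change \cite[\S2]{BW}. For complexes with two terms these are also the usual properties of Fitting ideals. The subscheme $V_m\subset X$ defined by $\fa_m$ is supported on the points $x$ with $\dim\ker\varphi(x)\ge m$.

Our main example is $X=\Pic^d(C)$ with the derived direct image of a Poincar\'e bundle. There $e=g-1-d$ and $V_{r+1}=W^r_d$, see \cite[IV.3]{ACGH}.

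\begin{defn}\label{defType}
Let $R$ be a discrete valuation ring with uniformizer $t$, and let $\gamma:\Spec R\to X$ be a morphism whose image is not contained in $V_1$. In suitable bases, $\gamma^*\varphi$ is the $b\times a$ diagonal matrix with entries $t^{\lambda_1},\dots,t^{\lambda_a}$. The {\bf type} of $\gamma$ is the partition $h_1\ge\dots\ge h_n\ge1$ given by
$$
n=\max_j\lambda_j,\qquad h_s=\#\{j\mid\lambda_j\ge s\}.
$$
\end{defn}

Note that $h_1=\dim\ker\varphi$ at the image of the closed point. The order of $\fa_m$ along $\gamma$ is the sum of the $a-m+1$ smallest $\lambda_j$. Hence
\begin{equation}\label{eqOrd}
\ord_\gamma\fa_m=\sum_{s=1}^n(h_s-m+1)_+ .
\end{equation}
Conversely, these orders determine the type, since $\ord_\gamma\fa_m-\ord_\gamma\fa_{m+1}=\#\{s\mid h_s\ge m\}$.

A {\bf divisor over $X$} is a prime divisor $F$ on a smooth variety $Y$ with a birational morphism $\pi:Y\to X$. Its log discrepancy is $A(F)=1+\ord_FK_{Y/X}$, and its type is the type of $\Spec\cO_{Y,F}\to X$.

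We recall a few facts from \cite[Chapter 9]{Laz}. Let $\fa\neq0$ be an ideal sheaf. A function $f$ lies in the multiplier ideal $\cJ(\fa^c)$ if and only if $\ord_Ff+A(F)>c\ord_F\fa$ for all $F$. It lies in the integral closure of $\fa$ if and only if $\ord_Ff\ge\ord_F\fa$ for all $F$. In both cases it suffices to test the divisors on one log resolution of $\fa$. The threshold $\lct_x(\fa)$ is the smallest $c$ such that $\cJ(\fa^c)$ is non-trivial at $x$. Equivalently, it is the minimum of $A(F)/\ord_F\fa$ over the divisors whose center contains $x$.

For a proper subvariety $Z$, the valuation $\ord_Z$ comes from a divisor with log discrepancy $\codim Z$. By (\ref{eqOrd}),
\begin{equation}\label{eqZ}
\ord_Z\fa_m\ge(h-m+1)_+\qquad\text{if }Z\subset V_h.
\end{equation}

\section{Petri maps and log discrepancies}\label{secPetri}

We keep the setup of Section \ref{secSetup}. The {\bf Petri map} at a closed point $x\in X$ is
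$$
\mu_x:\ker\varphi(x)\otimes\ker\varphi(x)^T\longrightarrow T_x^*X,\qquad u\otimes w\mapsto w\,(d\varphi)_x\,u,
$$
where $u$ is a column vector and $w$ is a row vector. The classical bounds of Martens and Eisenbud come from the fact that the rank of $\mu_x$ bounds the codimension of a rank stratum from below. The following is a version of this fact for valuations.

\begin{prop}\label{propPetri}
Let $F$ be a divisor over $X$ of type $(h_1,\dots,h_n)$. Then there are a closed point $x\in X$ and subspaces $K_s\subset\ker\varphi(x)$ and $K'_s\subset\ker\varphi(x)^T$, of dimensions $h_s$ and $h_s+e$, such that
$$
A(F)\ge\sum_{s=1}^n\dim\mu_x(K_s\otimes K_s').
$$
\end{prop}

\begin{proof}
Let $y$ be a general closed point of $F\subset Y$, let $x=\pi(y)$, and let $t$ be an equation of $F$ near $y$. The Smith normal form over $\cO_{Y,F}$ extends to a neighborhood of $y$. So near $y$ there are frames $u_1,\dots,u_a$ of $\cO_Y^a$ and $w_1,\dots,w_b$ of $(\cO_Y^b)^*$ with
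$$
w_i\,\varphi\,u_j=\delta_{ij}t^{\lambda_j}.
$$
Put $\lambda_i=\infty$ for $i>a$, with $t^\infty=0$. Then $\varphi u_j$ is divisible by $t^{\lambda_j}$, and $w_i\varphi$ is divisible by $t^{\lambda_i}$.

Consider the natural map $D:\pi^*\Omega^1_X\to\Omega^1_Y(\log F)$. Its determinant vanishes to order $A(F)$ along $F$. Let $\theta_{ij}=w_i\,\pi^*(d\varphi)\,u_j$, a local section of $\pi^*\Omega^1_X$. By the Leibniz rule,
\begin{equation}\label{eqLeib}
D(\theta_{ij})=\delta_{ij}\lambda_jt^{\lambda_j}\frac{dt}{t}-(dw_i)\,\varphi u_j-w_i\varphi\,(du_j)\ \in\ t^{\min\{\lambda_i,\lambda_j\}}\,\Omega_Y^1(\log F).
\end{equation}

Let $K_s$ be spanned by the $u_j(y)$ with $\lambda_j\ge s$, and let $K_s'$ be spanned by the $w_i(y)$ with $\lambda_i\ge s$. The spaces $M_s=\mu_x(K_s\otimes K'_s)$ form a flag $M_n\subset\dots\subset M_1\subset T^*_xX$, and $M_s$ is spanned by the values $\theta_{ij}(y)$ with $\min\{\lambda_i,\lambda_j\}\ge s$. Choose a basis of $M_n$ among its spanning vectors, extend it in the same way to $M_{n-1},\dots,M_1$, and then extend it arbitrarily to $T_x^*X$. The chosen $\theta_{ij}$ are thus part of a frame of $\pi^*\Omega_X^1$ near $y$. By (\ref{eqLeib}), for each $s$ at least $\dim M_s$ members of this frame are sent by $D$ into $t^s\Omega^1_Y(\log F)$. Hence $\det D$ vanishes along $F$ to order at least $\sum_s\dim M_s$.
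\end{proof}

A linear map defined on a tensor product $K\otimes K'$ is {\bf $\kappa$-generic} if its kernel contains no non-zero tensor of rank $\le\kappa$. This property passes to subspaces of $K$ and $K'$. Set
$$
\delta_\kappa(h)=\begin{cases}h(h+e)&\text{if }h\le\kappa,\\ \kappa(2h+e-\kappa)&\text{if }h\ge\kappa.\end{cases}
$$
This is the dimension of the cone of tensors of rank $\le\kappa$ in $\bC^h\otimes\bC^{h+e}$. A linear subspace meeting a closed cone only in $0$ has codimension at least the dimension of the cone. So a $\kappa$-generic map on $\bC^h\otimes\bC^{h+e}$ has rank at least $\delta_\kappa(h)$, as in \cite{Eis}. Proposition \ref{propPetri} then gives:

\begin{cor}\label{corPetri}
Suppose that $\mu_x$ is $\kappa$-generic for all $x\in X$. Then a divisor $F$ of type $(h_1,\dots,h_n)$ satisfies $A(F)\ge\sum_s\delta_\kappa(h_s)$.
\end{cor}

We will use repeatedly that for $h\ge\max\{\kappa,m\}$,
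\begin{equation}\label{eqRatio}
\frac{\delta_\kappa(h)}{h-m+1}=2\kappa+\frac{\kappa(2m-2+e-\kappa)}{h-m+1}.
\end{equation}

\section{Matrices of linear forms}\label{secLin}

In this section $X=N$ is a $\kappa$-generic space of $b\times a$ matrices and $\varphi$ is the tautological matrix, so that $V_m=N_m$.

For every $u\ne0$ in $\bC^a$, the map $N\to\bC^b$, $x\mapsto\varphi(x)u$, is surjective by $1$-genericity. Hence the pairs $(x,[u])\in N\times\bP^{a-1}$ with $\varphi(x)u=0$ form a variety of dimension $\dim N-b+a-1<\dim N$, and $\varphi$ is generically injective. Each $\mu_x$ is a restriction of $\bC^a\otimes(\bC^b)^*\to N^*$, so it is $\kappa$-generic.

\begin{proof}[Proof of Theorem \ref{thmA}]
Write $c_{\rm gen}=c_{\rm gen}(a,b,m)$. By Corollary \ref{corPetri} and (\ref{eqOrd}),
$$
\lct(N,N_m)\ge\min_{m\le h\le a}\frac{\delta_\kappa(h)}{h-m+1}.
$$
If $m>\kappa$, then (\ref{eqRatio}) is decreasing in $h$, so the minimum is attained at $h=a$. If $m\le\kappa$, then the terms with $h\le\kappa$ are at least $c_{\rm gen}$, and (\ref{eqRatio}) is monotone on $\kappa\le h\le a$. Since $\delta_\kappa(a)=\kappa(a+b-\kappa)$, the lower bound follows in both cases.

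Thresholds of homogeneous ideals are attained at the origin. They do not increase under restriction to a smooth subvariety \cite[Theorem 9.5.1]{Laz}, so $\lct(N,N_m)\le c_{\rm gen}$. The order of vanishing at the origin gives $\lct(N,N_m)\le\dim N/(a-m+1)$. Thus the lower bound is attained if $\dim N=\kappa(a+b-\kappa)$. We have seen that $\dim N\ge\delta_\kappa(a)$. This value occurs, because a general subspace of codimension $\delta_\kappa(a)$ meets the cone of tensors of rank $\le\kappa$ only in $0$.

Finally let $\kappa=1$. If $e=0$ and $m=1$, then $c_{\rm gen}=1\le (2a-1)/a$. Otherwise $2m+e\ge3$, so (\ref{eqRatio}) is non-increasing in $h$. As $h(h+e)\ge\delta_1(h)$, it follows that $c_{\rm gen}\ge\delta_1(a)/(a-m+1)$.
\end{proof}

\begin{rmk}\label{rmkMon}
The second part of \cite[Question 4.7]{BD} asks if $\lct(N,N_m)\ge\lct(N',N'_m)$ when $N$ is $\kappa$-generic and $N'$ is $\kappa'$-generic with $\kappa'<\kappa$. This fails even if one requires that $N'$ is not $\kappa$-generic. Take $a=b=m=4$, so that the thresholds are $\dim N$ and $\dim N'$. There is a $2$-generic $N$ of dimension $12$. The hyperplane $N'$ defined by a tensor of rank two is $1$-generic, is not $2$-generic, and has dimension $15$. On the other hand, the optimal bound in Theorem \ref{thmA} is non-decreasing in $\kappa$.
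\end{rmk}

\section{Arbitrary curves}\label{secCurves}

Let now $X=\Pic^d(C)$. Up to sign, the Petri map at $L$ is the multiplication map
$$
H^0(L)\otimes H^0(\omega_C\otimes L^{-1})\longrightarrow H^0(\omega_C),
$$
see \cite[IV.4]{ACGH}. It is $1$-generic because $C$ is integral.

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $c=\delta_1(\ell)=\ell+\ell'-1$. For $h>r$, formula (\ref{eqRatio}) reads
$$
\frac{\delta_1(h)}{h-r}=2+\frac{2r+e-1}{h-r}.
$$
We have $2r+e-1\ge0$ since $(d,r)\neq(g-1,0)$. Also $\delta_1(h)>0$ for all $h\ge1$. Therefore
\begin{equation}\label{eqH}
\delta_1(h)\ge\frac{c}{\ell-r}\,(h-r)_+\qquad\text{for }1\le h\le\ell.
\end{equation}
If in addition $(d,r)\ne(g-2,0)$, then $2r+e-1>0$, and (\ref{eqH}) is strict for $h<\ell$.

Let $F$ be a divisor computing the threshold at $L$, and let $(h_1,\dots,h_n)$ be its type. Then $n\ge1$. The center of $F$ contains $L$, so $h_s\le\ell$ by semicontinuity. By Corollary \ref{corPetri}, (\ref{eqH}) and (\ref{eqOrd}),
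$$
A(F)\ \ge\ \sum_s\delta_1(h_s)\ \ge\ \frac{c}{\ell-r}\,\ord_F\fa_{r+1}.
$$
This proves the inequality.

Assume now that $\ell\ge2$ and $(d,r)\ne(g-2,0)$. By Clifford's theorem, $2\le2(\ell-1)\le d\le g-1$. So Martens' theorem \cite[IV.5.1]{ACGH} applies to $W^{\ell-1}_d$: all its components have dimension $d-2(\ell-1)=g-c$ if $C$ is hyperelliptic, and they all have smaller dimension otherwise. If $C$ is hyperelliptic, then (\ref{eqZ}) for a component through $L$ shows that the threshold is at most $c/(\ell-r)$, and equality holds.

Conversely, suppose that equality holds. Then $h_s=\ell$ for all $s$, and
$$
A(F)=nc,\qquad\ord_F\fa_\ell=n.
$$
Near $L$ we can split off an invertible block of $\varphi$, and so assume that $\varphi$ is an $\ell'\times\ell$ matrix vanishing at $L$. Its entries generate $\fa_\ell$. Their differentials at $L$ span the image of the Petri map, which has dimension at least $c$. Choose $c$ entries with independent differentials. After shrinking $X$ around $L$, they define a smooth subvariety $S$ of codimension $c$ with $\cI_S\subset\fa_\ell$. Then $\ord_F\cI_S\ge n$, so $A(F)\le c\ord_F\cI_S$.

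Let $X'\to X$ be the blowup of $S$, with exceptional divisor $F'$. We have $\ord_F\cI_S=\ord_FF'$ and $A(F)=A_{X'}(F)+(c-1)\ord_FF'$. Hence $A_{X'}(F)\le\ord_FF'$. Since $X'$ and $F'$ are smooth, the only divisor over $X'$ with this property is $F'$ itself. So $F=F'$, and $\ord_F\fa_\ell>0$ means that $S\subset W^{\ell-1}_d$. As $\dim S=g-c$, the curve is hyperelliptic.
\end{proof}

\section{Vector bundles on the projective line}\label{secP1}

In this section we deform bundles on $\bP^1$ while prescribing where their cohomology jumps. We write
$$
R=\bC[[t]],\qquad\ti R=\bC[[t,\eps]],\qquad\tau_s=t-s\eps\quad(s\ge1).
$$
A {\it lift} of an object over $R$ is an object over $\ti R$ which reduces to it modulo $\eps$. Let $z_0,z_1$ be homogeneous coordinates on $\bP^1$.

Let $U,U',W$ be finite free modules over a ring. Consider linear maps $\varphi:U\to U'$, $B:U\to U$, $B':U'\to U'$, $I:W\to U'$, $J:U\to W$ satisfying
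\begin{equation}\label{eqQuad}
\varphi B-B'\varphi=IJ.
\end{equation}
For $W$ of rank one, this is the equation of the triangle part of a bow variety \cite[\S3.1]{NT}. A solution of (\ref{eqQuad}) defines a complex on $\bP^1$ in degrees $-1,0,1$:
\begin{equation}\label{eqMonad}
U\otimes\cO(-1)\xrightarrow{\ \alpha\ }\bigl(U\otimes\cO\bigr)\oplus\bigl(U'\otimes\cO(-1)\bigr)\oplus\bigl(W\otimes\cO(-1)\bigr)\xrightarrow{\ \beta\ }U'\otimes\cO,
\end{equation}
$$
\alpha=\begin{pmatrix}z_1-z_0B\\ \varphi\\ J\end{pmatrix},\qquad\beta=\begin{pmatrix}\varphi&\ z_0B'-z_1&\ z_0I\end{pmatrix}.
$$
Since $\cO(-1)$ has no cohomology, the complex of derived global sections of (\ref{eqMonad}) is $\varphi:U\to U'$, in degrees $0$ and $1$. The next lemma is a form of Beilinson's resolution \cite{Bei}.

\begin{lemma}\label{lemMonad}
(a) Every vector bundle $E$ on $\bP^1_R$ is quasi-isomorphic to the complex (\ref{eqMonad}) of a solution of (\ref{eqQuad}) over $R$.

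(b) If a solution over $\ti R$ lifts this solution, then its complex is quasi-isomorphic to a vector bundle $\ti E$ on $\bP^1_{\ti R}$ lifting $E$.
\end{lemma}

\begin{proof}
(a) Represent $\mathbf R\Gamma(E)$ by a map $\varphi:U\to U'$ of finite free $R$-modules. Let $W$ be the fiber of $E$ over $z_0=0$. A morphism in the derived category out of a bounded complex of free modules is represented by a chain map. So the restriction $\mathbf R\Gamma(E)\to W$ is given by some $J:U\to W$. By the sequence $0\to E(-1)\xrightarrow{z_0}E\to W\to0$, the complex $(\varphi,J):U\to U'\oplus W$ represents $\mathbf R\Gamma(E(-1))$, in such a way that multiplication by $z_0$ is the projection $m_0$ onto $U\to U'$. Multiplication by $z_1$ is represented by another chain map $m_1$. Write it as $B$ in degree $0$ and $(B',I)$ in degree $1$. The chain map condition is (\ref{eqQuad}).

Tensor the resolution $0\to\cO(-1,-1)\to\cO\to\cO_\Delta\to0$ of the diagonal with the pullback of $E$ from the first factor, and push forward to the second factor. This identifies $E$ with the cone of
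$$
z_1m_0-z_0m_1:\mathbf R\Gamma(E(-1))\otimes\cO(-1)\longrightarrow\mathbf R\Gamma(E)\otimes\cO .
$$
Up to signs, this cone is (\ref{eqMonad}).

(b) Since $E$ is locally free, $\alpha$ is injective and $\beta$ is surjective on the fiber over every point of $\bP^1_R$. All closed points of $\bP^1_{\ti R}$ lie in $\bP^1_R$. Hence the lift of $\alpha$ is the inclusion of a subbundle and the lift of $\beta$ is surjective. So the lifted complex has cohomology only in degree $0$, this cohomology is locally free, and it commutes with base change.
\end{proof}

To lift solutions of (\ref{eqQuad}) we need an elementary fact about the standard dot product on $R^k$.

\begin{lemma}\label{lemOrth}
Let $\sigma_1,\dots,\sigma_n\in\ti R$ be lifts of $t$. Let $x_i$ and $y_j$ be finitely many vectors in $R^k$, with integer weights $0\le p_i,q_j\le n$, such that $x_i\cdot y_j$ is divisible by $t^{\min\{p_i,q_j\}}$ for all $i,j$. Then there are lifts $\ti x_i,\ti y_j\in\ti R^k$ such that $\ti x_i\cdot\ti y_j$ is divisible by $\sigma_1\sigma_2\cdots\sigma_{\min\{p_i,q_j\}}$ for all $i,j$.
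\end{lemma}

\begin{proof}
We use induction on $n$. Vectors of weight $0$ can be lifted arbitrarily. This settles the case $n=0$ and allows us to assume that all weights are positive. Modulo $t$, the span of the $x_i$ is then orthogonal to the span of the $y_j$. Apply a suitable matrix in $GL_k(\bC)$ to the $x_i$ and its inverse transpose to the $y_j$. After this, there is a decomposition $R^k=R^{k'}\oplus R^{k''}$ in which
$$
x_i=(x_i',\,t\,x_i''),\qquad y_j=(t\,y_j',\,y_j'').
$$
Thus $x_i\cdot y_j=t\,(x_i',x_i'')\cdot(y_j',y_j'')$. The vectors $(x_i',x_i'')$ and $(y_j',y_j'')$ therefore satisfy the hypothesis with weights $p_i-1$ and $q_j-1$. Lift them by induction, using $\sigma_2,\dots,\sigma_n$, and set
$$
\ti x_i=(\ti x_i',\,\sigma_1\ti x_i''),\qquad\ti y_j=(\sigma_1\ti y_j',\,\ti y_j'').\qedhere
$$
\end{proof}

\begin{defn}
A vector bundle $\cE$ on $\bP^1\times X$, with $X$ a smooth variety, is a {\bf versal family} if the Kodaira--Spencer map $T_xX\to H^1(\bP^1,\End\cE_x)$ is surjective at every closed point $x$.
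\end{defn}

Versality says that the classifying morphism from $X$ to the smooth algebraic stack $\mathrm{Bun}$ of vector bundles on $\bP^1$ is smooth. Surjectivity at one point implies versality in a neighborhood of it.

For the rest of this section and in the next one, we fix a versal family $\cE$ of rank $k$ with $H^0(\cE_x)=0$ for general $x$. We apply Section \ref{secSetup} to its derived direct image on $X$. Thus $V_h$ is the locus where $h^0(\cE_x)\ge h$.

\begin{prop}\label{propSplit}
Let $\gamma:\Spec R\to X$ be an arc of type $(h_1,\dots,h_n)$. Then $\gamma$ has a lift $\ti\gamma:\Spec\ti R\to X$ which maps the line $\{\tau_s=0\}$ into $V_{h_s}$ for each $s=1,\dots,n$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lemMonad} (a) to $E=\gamma^*\cE$. Choose bases of $U$, $U'$, $W$ in which $\varphi$ is the $b\times a$ diagonal matrix with entries $t^{\lambda_1},\dots,t^{\lambda_a}$. Since the type is determined by the jump ideals, we have $n=\max\lambda_j$ and $h_s=\#\{j\le a\mid\lambda_j\ge s\}$. Let $I_i\in R^k$ be the rows of $I$, and let $J_j\in R^k$ be the columns of $J$. Equation (\ref{eqQuad}) becomes
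\begin{equation}\label{eqEntry}
t^{\lambda_i}B_{ij}-t^{\lambda_j}B'_{ij}=I_i\cdot J_j\qquad(1\le i\le b,\ 1\le j\le a),
\end{equation}
where we set $B_{ij}=0$ and $\lambda_i=n$ for $i>a$. In particular, $t^{\min\{\lambda_i,\lambda_j\}}$ divides $I_i\cdot J_j$.

Put $P_\lambda=\tau_1\cdots\tau_\lambda$, a lift of $t^\lambda$. By Lemma \ref{lemOrth} there are lifts $\ti I_i,\ti J_j$ such that $P_{\min\{\lambda_i,\lambda_j\}}$ divides $\ti I_i\cdot\ti J_j$. For $i\le b$ and $j\le a$ define
\begin{align*}
\ti B_{ij}&=B_{ij},&\ti B'_{ij}&=\bigl(P_{\lambda_i}B_{ij}-\ti I_i\cdot\ti J_j\bigr)/P_{\lambda_j}&&\text{if }\lambda_j\le\lambda_i,\\
\ti B'_{ij}&=B'_{ij},&\ti B_{ij}&=\bigl(P_{\lambda_j}B'_{ij}+\ti I_i\cdot\ti J_j\bigr)/P_{\lambda_i}&&\text{if }\lambda_i<\lambda_j.
\end{align*}
These elements lie in $\ti R$. They lift $B_{ij}$ and $B'_{ij}$, by (\ref{eqEntry}) and because $R$ is a domain. The indices $i>a$ fall in the first case, so $\ti B_{ij}=0$ for them. The entries $B'_{ij}$ with $j>a$ do not occur in (\ref{eqEntry}), and we keep them unchanged. Let $\ti\varphi$ be the diagonal matrix with entries $P_{\lambda_1},\dots,P_{\lambda_a}$. By construction, $\ti\varphi\ti B-\ti B'\ti\varphi=\ti I\ti J$.

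By Lemma \ref{lemMonad} (b) we obtain a lift $\ti E$ of $E$ such that $\ti\varphi$ represents $\mathbf R\Gamma(\ti E)$. The scheme $X\times_{\mathrm{Bun}}\Spec\ti R$ defined by $\cE$ and $\ti E$ is smooth over $\ti R$, and $\gamma$ gives a section of it over $R$. This section extends over $\ti R$, because $\ti R$ is $\eps$-adically complete. Thus $\gamma$ has a lift $\ti\gamma$ with $\ti\gamma^*\cE\cong\ti E$.

Finally, $h_s$ of the $a$ columns of $\ti\varphi$ are divisible by $\tau_s$. Hence so are all its minors of size $a-h_s+1$, and these generate the pullback of $\fa_{h_s}$.
\end{proof}

\section{Multiplier ideals of versal families}\label{secMult}

We now turn Proposition \ref{propSplit} into two inequalities for valuations. For this we regard a jet as a limit of configurations of distinct points, a point of view familiar from the factorization structure of jet spaces \cite{BeDr}.

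Recall that a cylinder is the preimage, in the space of arcs of $X$, of a constructible subset of a jet scheme of $X$. Its codimension is the codimension of that subset. We need the following case of a theorem of Ein--Lazarsfeld--Musta\c{t}\u{a} \cite[Theorem 2.1]{ELM}. Let $\pi:Y\to X$ be a log resolution of an ideal. Let $G$ be the simple normal crossings divisor formed by the exceptional locus and the total transform, and let $F$ be a component of $G$. Consider the arcs on $Y$ of order one along $F$ and of order zero along the other components of $G$. Then their images in $X$ form a cylinder $\mathcal C_F$, and
\begin{equation}\label{eqELM}
\codim\mathcal C_F=A(F).
\end{equation}

\begin{prop}\label{propVal}
Assume that $X$ is affine and admits an \'etale map $\xi:X\to\bA^\nu$. Let $f\ne0$ be a regular function on $X$. Take a log resolution of $f\cdot\prod_m\fa_m$, and let $F$ be a component of its divisor $G$, of type $(h_1,\dots,h_n)$ with $n\ge1$. Then there are irreducible components $Z_s$ of $V_{h_s}$ such that
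$$
\ord_Ff\ge\sum_{s=1}^n\ord_{Z_s}f\qquad\text{and}\qquad A(F)\ge\sum_{s=1}^n\codim Z_s .
$$
\end{prop}

\begin{proof}
Every arc $\gamma:\Spec R\to X$ in $\mathcal C_F$ has the same order as $F$ along $f$ and along each $\fa_m$. In particular, it has the same type as $F$. For each such $\gamma$ choose a lift $\ti\gamma$ as in Proposition \ref{propSplit}, and choose a component $Z_s$ of $V_{h_s}$ containing the image of the line $\{\tau_s=0\}$. Only finitely many tuples $(Z_1,\dots,Z_n)$ arise in this way. We show that all of them satisfy the first inequality and that at least one satisfies the second.

The order of vanishing of $f$ is upper semicontinuous on $X$. So it is at least $\ord_{Z_s}f$ at the image of the generic point of $\{\tau_s=0\}$. Hence $\ti\gamma^*f$ is divisible by $\tau_s^{\ord_{Z_s}f}$. The $\tau_s$ are pairwise non-associate primes in the factorial ring $\ti R$, so $\ti\gamma^*f$ is divisible by the product of these powers. Setting $\eps=0$ gives $\ord_Ff=\ord_\gamma f\ge\sum_s\ord_{Z_s}f$.

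For the second inequality fix a tuple, and let $\bar Z_s$ be the closure of $\xi(Z_s)$. Let $Q\cong\bA^{\nu n}$ be the space of polynomial maps $\bA^1\to\bA^\nu$ of degree less than $n$. We identify $Q$ with the scheme of $(n-1)$-jets of $\bA^\nu$. By Lagrange interpolation,
$$
T^\circ=\{(\psi,\eps)\in Q\times\bC^*\mid\psi(s\eps)\in\bar Z_s\text{ for }s=1,\dots,n\}
$$
is isomorphic to $\bC^*\times\prod_s\bar Z_s$. Let $T$ be its closure in $Q\times\bA^1$, and let $T_0\subset Q$ be the fiber of $T$ over $\eps=0$. It is a proper closed subset of the variety $T$. Therefore $\dim T_0\le\sum_s\dim Z_s$, that is,
\begin{equation}\label{eqT}
\codim_QT_0\ge\sum_s\codim Z_s.
\end{equation}

Let $\gamma$ be an arc giving rise to this tuple. Apply Weierstrass division by $\tau_1\cdots\tau_n$ to the coordinates of $\xi\circ\ti\gamma$. The remainders form a point $\psi\in Q(\bC[[\eps]])$. Substituting $t=s\eps$ shows that $\psi(s\eps)\in\bar Z_s(\bC[[\eps]])$. Substituting $\eps=0$ shows that $\psi$ reduces to the $(n-1)$-jet of $\xi\circ\gamma$. Thus $(\psi,\eps)$ is a $\bC[[\eps]]$-point of $Q\times\bA^1$ whose generic point lies in $T^\circ$. Its closed point then lies in $T$, so the $(n-1)$-jet of $\xi\circ\gamma$ belongs to $T_0$.

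The map induced by $\xi$ on jet schemes is \'etale. By (\ref{eqT}), the arcs giving rise to our tuple are therefore contained in a cylinder of codimension at least $\sum_s\codim Z_s$. These finitely many cylinders cover $\mathcal C_F$. By (\ref{eqELM}), one of them has codimension at most $A(F)$.
\end{proof}

\begin{theorem}\label{thmVersal}
Let $\cE$ be a versal family of vector bundles on $\bP^1$ over $X$, with $H^0(\cE_x)=0$ for general $x$. Let $m,q\ge1$ be integers and let $c>0$. Then
$$
\cJ(\fa_m^c)=\bigcap_{h\ge m}\bigcap_Z\cI_Z^{(\lfloor c(h-m+1)\rfloor+1-\codim Z)},\qquad
\overline{\fa_m^q}=\bigcap_{h\ge m}\bigcap_Z\cI_Z^{(q(h-m+1))},
$$
where $Z$ runs over the irreducible components of $V_h$ and the bar denotes integral closure. For $x\in V_m$,
$$
\lct_x(\fa_m)=\min_{m\le h\le h^0(\cE_x)}\frac{\codim_xV_h}{h-m+1}.
$$
\end{theorem}

\begin{proof}
The statements are local, so we can assume that $X$ is as in Proposition \ref{propVal}. A function $f\ne0$ belongs to the first intersection if and only if
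\begin{equation}\label{eqCond}
\ord_Zf+\codim Z>c\,(h-m+1)_+
\end{equation}
for all $h\ge1$ and all components $Z$ of $V_h$. Indeed, for $h<m$ this condition is automatic since $\codim Z\ge1$.

If $f\in\cJ(\fa_m^c)$, then (\ref{eqCond}) follows from (\ref{eqZ}) by testing with $\ord_Z$. Conversely, assume (\ref{eqCond}). Let $F$ be a divisor with $\ord_F\fa_m>0$ on a log resolution of $f\cdot\prod_{m'}\fa_{m'}$. By Proposition \ref{propVal} and (\ref{eqOrd}),
$$
\ord_Ff+A(F)\ \ge\ \sum_{s=1}^n\bigl(\ord_{Z_s}f+\codim Z_s\bigr)\ >\ c\sum_{s=1}^n(h_s-m+1)_+\ =\ c\ord_F\fa_m .
$$
Hence $f\in\cJ(\fa_m^c)$.

Similarly, if $f\in\overline{\fa_m^q}$, then $\ord_Zf\ge q(h-m+1)_+$ for all $h$ and $Z$, by (\ref{eqZ}). Conversely, these inequalities and Proposition \ref{propVal} give $\ord_Ff\ge\sum_s\ord_{Z_s}f\ge q\ord_F\fa_m$ for all $F$ as above.

Finally, the first formula shows that $\cJ(\fa_m^c)$ is trivial at $x$ if and only if $\codim Z>c(h-m+1)$ for all $h\ge m$ and all components $Z$ of $V_h$ through $x$. This gives the threshold.
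\end{proof}

\section{Curves of fixed gonality}\label{secGon}

Let $\varpi:C\to\bP^1$ be a cover of degree $k\ge2$. The direct image of a Poincar\'e bundle under $\varpi\times\mathrm{id}$ is a family $\cE$ of rank $k$ bundles on $\bP^1$ over $X=\Pic^d(C)$. Since $\varpi$ is finite, $\cE$ and the Poincar\'e bundle have the same derived direct image on $X$. So $V_{r+1}=W^r_d$ as schemes. The Kodaira--Spencer map of $\cE$ at $L$ is
\begin{equation}\label{eqKS}
H^1(C,\cO_C)\longrightarrow H^1(\bP^1,\End(\varpi_*L)).
\end{equation}
We use the following result, which is the form in which H.~Larson proves the smoothness of splitting loci.

\begin{theorem}[{\cite[Theorem 1.2 and \S4]{Lar}}]\label{thmLar}
If $\varpi$ is a general cover of genus $g$ and degree $k\ge3$, then (\ref{eqKS}) is surjective for every $L\in\Pic^d(C)$.
\end{theorem}

\begin{cor}\label{corGon}
Let $\varpi$ be any cover, and let $L$ be a point where (\ref{eqKS}) is surjective. Then the formulas (a), (b), (c) of Theorem \ref{thmC} hold in a neighborhood of $L$.
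\end{cor}

\begin{proof}
The family $\cE$ is versal near $L$, and $H^0$ vanishes generically because $d\le g-1$. Apply Theorem \ref{thmVersal} with $m=r+1$ and $h=j+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
There is nothing to prove away from $W^0_d$. By Corollary \ref{corGon}, it is enough to know that (\ref{eqKS}) is surjective for $L\in W^0_d$. For $k\ge3$ this is Theorem \ref{thmLar}. For $k=2$ we have $\varpi_*L\cong\cO(\ell-1)\oplus\cO(-\ell'-1)$, so the target of (\ref{eqKS}) has dimension $\ell+\ell'-1$. The dual of the Petri map factors through (\ref{eqKS}) and has rank at least $\delta_1(\ell)=\ell+\ell'-1$. Hence (\ref{eqKS}) is surjective, as was also observed in \cite{BD2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
The first formula follows by minimizing Theorem \ref{thmC} (a) over $L$. For the second, we must minimize $c_h/h$ over the integers $h\ge1$ with $c_h\le g$, where
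$$
c_h=g-\rho_k(g,h-1,d)=\min_{1\le p\le h}\bigl\{p(p+e)+k(h-p)\bigr\},\qquad e+1=g-d.
$$
If $e+1\le k$, then $c_h\ge h(e+1)$ with equality for $h=1$, so the minimum is $g-d$. If $e+1\ge k$, then $p(p+e-k)$ is smallest at $p=1$, so $c_h=kh+g-d-k$. In this case $c_h/h$ is non-increasing, and $c_h\le g$ means that $h\le\lfloor d/k\rfloor+1$. In each case the value obtained is the smaller of the two numbers in the statement.
\end{proof}

\begin{rmk}
Theorem \ref{thmC} does not hold for all covers. Let $C$ be a non-hyperelliptic curve of genus $4$ whose canonical model lies on a quadric cone. Then $W^1_3$ is a single point of length two. Its ideal is $(x_1,x_2,x_3,x_4^2)$ in suitable coordinates, so its threshold is $7/2$. This lies strictly between the bound $3$ of Theorem \ref{thmB} and the codimension $4$.
\end{rmk}

\end{document}
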